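\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathrsfs,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}(n,\CC)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The second CCS-number and the Dirac operator]{The second Cheeger-Chern-Simons number and the Dirac operator of a $3$-manifold: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be the Dirac operator of a closed oriented $3$-manifold $L$, and let $\rho\colon\pi_1(L)\to\GL$ be topologically trivial. Arciniega-Nev\'arez, Cisneros-Molina and Romano-Vel\'azquez proved that the second CCS-number $\widehat c_{\rho,2}([L])$ is the topological index of $D$ with respect to $\rho$, and hence, by the Index Theorem for flat bundles, that it is the invariant $\tilde\xi_\rho(D)$. In Theorem~\ref{th:top} we deduce the first equality from a single curvature identity. In Theorem~\ref{th:xi} we deduce the second from the same identity and the first two coefficients of the heat kernel, using no index theorem. The argument also gives $\widehat c_{\rho,2}([L])=\tilde\xi_\rho(D)-\tilde\xi_{\det\rho}(D)$ for every representation, without assuming that $L$ is a rational homology sphere.
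\end{abstract}
\maketitle

\section{Introduction}

A representation $\rho\colon\pi_1(M)\to\GL$ determines a flat vector bundle $(V_\rho,\nabla_\rho)$ over the manifold $M$, to which Cheeger and Simons \cite{CS} attached secondary classes $\widehat c_{\rho,k}\in H^{2k-1}(M;\CC/\ZZ)$. On a closed oriented $3$-manifold $L$ one obtains the \emph{second CCS-number} $\widehat c_{\rho,2}([L])\in\CC/\ZZ$. Atiyah, Patodi and Singer \cite{APS3} defined two other elements of $\CC/\ZZ$ from $\rho$ and the Dirac operator $D$ of $L$: the topological index $\Ind_\rho\sigma$ of the symbol class $\sigma$ of $D$, and the spectral invariant $\tilde\xi_\rho(D)$.

The main theorem of Arciniega-Nev\'arez, Cisneros-Molina and Romano-Vel\'azquez \cite[Theorem~3.3]{ACR} says that $\widehat c_{\rho,2}([L])=\Ind_\rho\sigma$ whenever $V_\rho$ is topologically trivial. Applying the Index Theorem for flat bundles \cite[(5.3)]{APS3}, they conclude that $\widehat c_{\rho,2}([L])=\tilde\xi_\rho(D)$ \cite[Corollary~3.4]{ACR}. This extends a result of Jones and Westbury \cite[Theorem~A]{JW} on integral homology spheres.

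In this note we show that each of the three numbers is
\[
-\frac1{24\pi^2}\int_L\tr\theta^3\mod\ZZ,
\]
where $\theta$ is the connection form of $\nabla_\rho$ in a trivialization. The second Chern form and the degree four part of the Chern character differ, apart from sign, by $\frac12c_1^2$. Most of the proof in \cite{ACR} is spent on this term, using characters modulo $\QQ$, their products, a primitive of the first Chern form and the homotopy formula for fibre integration. However, along the segment joining two flat connections the first Chern form is a multiple of $dt$, so its square is zero \emph{as a form}. This reduces the proof of the theorem to a few lines (Theorem~\ref{th:top}).

Next, in Theorem~\ref{th:xi}, we compute $\tilde\xi_\rho(D)$ from its definition, so the Index Theorem for flat bundles is not needed either. The resulting formula for the change of $\xi$ is a special case of one due to Gilkey \cite{G1}. The usual route to it in the unitary case is the index theorem for manifolds with boundary \cite{APS1} applied to a cylinder (see \cite[Corollary~1.3]{Go}), or the local index calculation of Bismut and Freed \cite{BF}. Ma and Zhang \cite{MZ} pass from there to non-unitary connections by analytic continuation. In dimension three one trace of Clifford matrices replaces these results, and unitarity plays no role.

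The ingredients are classical, and what we offer is the shorter route. The transgression along a segment is that of Chern and Simons \cite{ChS}. Differentiating the $\eta$-series is the method of \cite[\S2]{APS3}; we prove the version that we need. Reading off the derivative from a heat coefficient is familiar in the study of the parity anomaly, see \cite{ADM} and \cite[\S2]{KV}.

Finally, since the computations apply to any two flat connections on one bundle, Corollary~\ref{cor:all} removes the rational homology sphere hypothesis from \cite[Theorem~3.9]{ACR}. We check the constants on the manifolds $\mathbb S^3/\Gamma$.

\section{Secondary invariants of representations}

This section fixes definitions and conventions. Throughout, $L$ is a closed connected oriented $3$-manifold with an arbitrary Riemannian metric and spin structure, and $I=[0,1]$. Connections need not be unitary. We write $\tr$ for the trace in a fibre and $\Tr$ for the trace of an operator. The representation $\rho$ is \emph{topologically trivial} if $V_\rho$ is a trivial vector bundle.

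\subsection{Cheeger-Chern-Simons classes}
A connection $\nabla$ with curvature $\Theta$ on a complex vector bundle has characteristic forms
\[
c_1(\nabla)=\frac{i}{2\pi}\tr\Theta,\qquad
\ch_2(\nabla)=-\frac1{8\pi^2}\tr\Theta^2,\qquad
c_2(\nabla)=\frac12c_1(\nabla)^2-\ch_2(\nabla).
\]
The differential character $\widehat c_2(\nabla)$ of \cite{CS} is a homomorphism from smooth $3$-cycles to $\CC/\ZZ$. It is natural under pull-back, and for every $4$-chain $a$ it satisfies
\begin{equation}\label{eq:char}
\widehat c_2(\nabla)(\partial a)=\int_a c_2(\nabla)\mod\ZZ .
\end{equation}
It vanishes for a trivial connection, since such a connection is pulled back from a point. By definition $\widehat c_{\rho,2}=\widehat c_2(\nabla_\rho)$.

\subsection{The Dirac operator and the invariant \texorpdfstring{$\tilde\xi_\rho(D)$}{xi}}
Let $S$ be the spinor bundle of $L$, which has rank two. Let $e_1,e_2,e_3$ be a local oriented orthonormal frame and let $\gamma_j$ be Clifford multiplication by $e_j$, with
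\begin{equation}\label{eq:cliff}
\gamma_j\gamma_k+\gamma_k\gamma_j=-2\delta_{jk},\qquad \gamma_1\gamma_2\gamma_3=1 .
\end{equation}
A connection $\nabla$ on a bundle $E$ gives the twisted Dirac operator $A=\sum_j\gamma_j\nabla^{S\otimes E}_{e_j}$. We write $D$ for the untwisted operator and $D_\rho$ for the one given by $\nabla_\rho$. For $\re s$ large set
\[
\xi(s;A)=\frac12\Bigl(h+\sum_{\re\lambda>0}\lambda^{-s}-\sum_{\re\lambda<0}(-\lambda)^{-s}\Bigr),
\]
where the eigenvalues $\lambda$ of $A$ are counted with algebraic multiplicity and $h$ is the number of them on the imaginary axis. Then $\tilde\xi_\rho(D)\in\CC/\ZZ$ is the value at $s=0$ of the analytic continuation of $\xi(s;D_\rho)-n\,\xi(s;D)$.

\subsection{The topological index}
Suppose that $V_\rho$ is trivialized. Let $\beta\in H^{\mathrm{odd}}(L;\CC)$ be the class obtained by integrating the Chern character form along the segment of connections from $\nabla_\rho$ to the trivial connection. Let $\sigma\in K^1(T^*L)$ be the symbol class of $D$. In this situation the definition of the topological index \cite[pp.~87--90]{APS3} reads
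\[
\Ind_\rho\sigma=-\Ind_\CC\bigl(\ch^{-1}(\beta)\cdot\sigma\bigr)\mod\ZZ,
\]
where $\Ind_\CC$ is the ordinary topological index tensored with $\CC$. The Thom isomorphism gives $\Ind_\CC(x)=-\{\ch(x)\,\mathscr I(L)\}[T^*L]$, where $\mathscr I(L)$ is the Todd class of $TL\otimes\CC$ \cite[\S2]{AS3}. This class has components only in degrees divisible by four, so $\mathscr I(L)=1$ and
\begin{equation}\label{eq:ind}
\Ind_\rho\sigma=\{\beta\cdot\ch(\sigma)\}[T^*L]\mod\ZZ .
\end{equation}

\begin{remark}\label{rem:sign}
Replacing $\gamma_j$ by $-\gamma_j$ changes the sign of $\Ind_\rho\sigma$ and of $\tilde\xi_\rho(D)$, but not that of $\widehat c_{\rho,2}([L])$. Any comparison therefore presupposes a sign convention. On a fibre $\RR^3$ of $T^*L$ the symbol is $v\mapsto i\sum v_j\gamma_j$. Its positive eigenspaces form a Hopf bundle over $\mathbb S^2$, so its class $\tau$ generates $K^1(\RR^3)\cong\ZZ$. Thus the fibre integral of $\ch(\tau)$ in \eqref{eq:ind} is $\pm1$, according to the orientation conventions of odd K-theory and independently of $L$ and $\rho$. We take it to be $+1$, which is the normalization of \cite{ACR}; see also Section~\ref{sec:ex}.
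\end{remark}

\section{The second CCS-number and the topological index}

Here we compute the curvature along a segment with flat endpoints and deduce the main theorem.

\subsection{Two flat connections}
Let $\nabla_0$ and $\nabla_1=\nabla_0+\theta$ be flat connections on a complex vector bundle $E\to L$. Set
\[
\nabla_t=\nabla_0+t\theta,\qquad W(\theta)=-\frac1{24\pi^2}\int_L\tr\theta^3\in\CC .
\]
Flatness gives $d^{\nabla_0}\theta=-\theta^2$, so the curvature of $\nabla_t$ is
\begin{equation}\label{eq:curv}
\Theta_t=-t(1-t)\,\theta^2 .
\end{equation}
Let $\widetilde\nabla$ be the connection over $I\times L$ defined by the path $\nabla_t$.

\begin{lemma}\label{lem:cs}
We have $-\int_{I\times L}\ch_2(\widetilde\nabla)=W(\theta)$ and
\[
\widehat c_2(\nabla_1)([L])-\widehat c_2(\nabla_0)([L])=W(\theta)\mod\ZZ .
\]
\end{lemma}

\begin{proof}
The curvature of $\widetilde\nabla$ is $\widetilde\Theta=dt\wedge\theta-t(1-t)\theta^2$. Since $\tr\theta^2=0$ and $\theta^4=0$,
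\[
\tr\widetilde\Theta=dt\wedge\tr\theta,\qquad
\tr\widetilde\Theta^2=-2t(1-t)\,dt\wedge\tr\theta^3 .
\]
Integrating the second identity gives the first assertion. The first identity gives $c_1(\widetilde\nabla)^2=0$, that is, $c_2(\widetilde\nabla)=-\ch_2(\widetilde\nabla)$. Now apply \eqref{eq:char} to the chain $I\times L$.
\end{proof}

\subsection{Topologically trivial representations}

\begin{theorem}[{\cite[Theorem~3.3]{ACR}}]\label{th:top}
Let $\rho\colon\pi_1(L)\to\GL$ be topologically trivial, and write $\nabla_\rho=d+\theta$ in a smooth trivialization of $V_\rho$. Then
\[
\widehat c_{\rho,2}([L])=W(\theta)=\Ind_\rho\sigma\quad\text{in }\CC/\ZZ .
\]
\end{theorem}

\begin{proof}
Take $\nabla_0=d$ and $\nabla_1=\nabla_\rho$ in Lemma~\ref{lem:cs}. Since $\widehat c_2(d)=0$, we get the first equality.

The spin structure is a principal $\mathrm{SU}(2)$-bundle over $L$, and it has a section because $\mathrm{SU}(2)$ is $2$-connected. In the resulting trivializations of $S$ and $T^*L=L\times\RR^3$ the matrices $\gamma_j$ are constant, so $\sigma$ is the pull-back of the generator $\tau\in K^1(\RR^3)$. Hence \eqref{eq:ind} becomes $\Ind_\rho\sigma=\beta[L]$. The segment defining $\beta$ runs from $\nabla_1$ to $\nabla_0$, so Lemma~\ref{lem:cs} gives $\beta[L]=-\int_{I\times L}\ch_2(\widetilde\nabla)=W(\theta)$.
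\end{proof}

\begin{remark}
We did not assume that $\tr\theta=0$. This matters because a topologically trivial representation need not take values in $\mathrm{SL}(n,\CC)$ when $b_1(L)>0$. For instance, every character of $\pi_1(\mathbb S^1\times\mathbb S^2)$ is topologically trivial.
\end{remark}

\section{The invariant \texorpdfstring{$\tilde\xi_\rho(D)$}{xi} via the heat kernel}

One could now obtain $\widehat c_{\rho,2}([L])=\tilde\xi_\rho(D)$ by quoting the Index Theorem for flat bundles, as is done in \cite{ACR}. In this section we prove it directly, without K-theory. Let $\nabla_0,\nabla_1$ again be any two flat connections on $E$. The Dirac operator twisted by $\nabla_t$ is
\[
D_t=D_0+tB,\qquad B=\sum_k\gamma_k\otimes\theta_k,\qquad\theta_k=\theta(e_k).
\]

\subsection{The heat trace}
Let $\kappa$ be the scalar curvature of $L$, and let $\Delta_t=-\sum_j\nabla^2_{e_j,e_j}$ be the connection Laplacian on $S\otimes E$ defined by $\nabla_t$. We use two textbook facts, both valid for arbitrary connections. The first is the Lichnerowicz formula \cite[Theorem~3.52]{BGV}:
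\begin{equation}\label{eq:lich}
D_t^2=\Delta_t+Q_t,\qquad Q_t=\frac\kappa4+\sum_{i<j}\gamma_i\gamma_j\otimes\Theta_t(e_i,e_j).
\end{equation}
The second holds for any smooth family of bundle endomorphisms $Q_t$. As $u\to0^+$, uniformly in $x\in L$ and $t\in I$, the heat kernel satisfies
\begin{equation}\label{eq:heat}
e^{-u(\Delta_t+Q_t)}(x,x)=(4\pi u)^{-3/2}\Bigl(1+u\bigl(\tfrac\kappa6-Q_t\bigr)(x)+O(u^2)\Bigr),
\end{equation}
see \cite[\S\S2.5, 2.7]{BGV} and \cite[\S4.8]{G2}.

\begin{lemma}\label{lem:heat}
Uniformly in $t$, we have $\Tr(Be^{-uD_t^2})=b(t)\,u^{-1/2}+O(u^{1/2})$ as $u\to0^+$, where
\[
b(t)=\frac{t(1-t)}{4\pi^{3/2}}\int_L\tr\theta^3 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:cliff}, $\tr\gamma_k=0$ and $\tr(\gamma_k\gamma_i\gamma_j)=2\varepsilon_{kij}$, where $\varepsilon$ is the alternating symbol. Multiply \eqref{eq:heat} by $B$ and take the trace. The scalar terms give zero, and by \eqref{eq:curv} and \eqref{eq:lich},
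\[
-\tr(BQ_t)=2t(1-t)\sum_k\sum_{i<j}\varepsilon_{kij}\tr\bigl(\theta_k[\theta_i,\theta_j]\bigr)
=2t(1-t)\,(\tr\theta^3)(e_1,e_2,e_3).
\]
It remains to integrate over $L$.
\end{proof}

\subsection{The variation of \texorpdfstring{$\xi$}{xi}}
The next lemma is the standard variation formula. We include a proof because $D_t$ need not be self-adjoint. We write $\|\cdot\|_p$ for the Schatten norms, and use that the eigenvalues $\mu$ of a trace class operator $T$ satisfy $\sum|\mu|\le\|T\|_1$ and $\sum\mu=\Tr T$ (Weyl and Lidskii, see \cite[Chapters~1 and~3]{Si}).

\begin{lemma}\label{lem:var}
The function $\xi(s;D_1)-\xi(s;D_0)$ extends holomorphically to $\re s>-1$, and its value at $s=0$ is $-\pi^{-1/2}\int_0^1b(t)\,dt$ modulo $\ZZ$.
\end{lemma}

\begin{proof}
Choose a Hermitian metric and a unitary connection on $E$. For some $M\geq1$, every $D_t$ differs from the corresponding self-adjoint Dirac operator by an endomorphism of norm at most $M-1$. So $D_t$ has discrete spectrum, contained in $|\im z|<M$, and $R=R_t(z)=(z-D_t)^{-1}$ has norm at most $1$ when $|\im z|=M$. Also $\|R_t(iM)\|_4$ is bounded, by Weyl's law in dimension three.

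The assertion is additive under subdivision of $I$. We may therefore work on an interval $[t_0,t_1]$ for which there is $a\ge2M$ such that no $D_t$ has an eigenvalue with $|\re\lambda|=a$. The spectral projection $\Pi_t$ for $|\re\lambda|<a$ then has constant finite rank $N$. These $N$ eigenvalues contribute to $\xi(s;D_t)$ an entire function whose value at $0$ is $N/2$ modulo $\ZZ$, so they can be discarded.

The other eigenvalues lie in the two half-strips $\Omega=\{|\re z|>a,\ |\im z|<M\}$. They contribute $\frac12\eta_t(s)$, where
\[
\eta_t(s)=\sum_{\lambda\in\Omega}f(\lambda),\qquad f(z)=z\,(z^2)^{-(s+1)/2}.
\]
On $\partial\Omega$ we have $\re z^2\geq|z|^2/2\geq 2$ and $\|R\|\le C$, and hence $\|R\|_4\le C|z|$ by the resolvent identity. Let $\re s>8$ and put $G=z^3f/\bigl((1-s)(2-s)(3-s)\bigr)$, so that $G'''=f$. Since $\Tr R^4=\sum_\lambda(z-\lambda)^{-4}$, Cauchy's formula gives
\[
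\eta_t(s)=\frac{3!}{2\pi i}\int_{\partial\Omega}G(z)\Tr R^4\,dz .
\]
Now $\partial_tR=RBR$, so $\partial_t\Tr R^4=4\Tr(BR^5)=O(|z|^4)$, and $4!\,R^5=\partial_z^4R$. Differentiating under the integral and integrating by parts four times, we get
\begin{equation}\label{eq:deta}
\partial_t\eta_t(s)=\Tr\Bigl(\frac{B}{2\pi i}\int_{\partial\Omega}f'(z)R\,dz\Bigr),
\qquad
f'(z)=\frac{-s}{\Gamma(\frac{s+1}2)}\int_0^\infty u^{\frac{s-1}2}e^{-uz^2}du .
\end{equation}

Put $H_u=e^{-uD_t^2}(1-\Pi_t)$. By the Cauchy integral for the heat operator and the resolvent identity,
\[
H_u=\frac1{2\pi i}\int_{\partial\Omega}e^{-uz^2}R\,dz
=\frac{R_t(iM)^4}{2\pi i}\int_{\partial\Omega}(iM-z)^4e^{-uz^2}R\,dz .
\]
Hence $\|H_u\|_1\le C'u^{-5/2}e^{-u}$ for all $u>0$. This allows us to exchange the integrals and the trace in \eqref{eq:deta}:
\[
\partial_t\eta_t(s)=\frac{-s}{\Gamma(\frac{s+1}2)}\int_0^\infty u^{\frac{s-1}2}\Tr(BH_u)\,du .
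\]
Since $\Pi_t$ has finite rank, Lemma~\ref{lem:heat} gives $\Tr(BH_u)=b(t)u^{-1/2}+O(1)$ as $u\to0^+$. The last integral is therefore $2b(t)/s$ plus a function holomorphic for $\re s>-1$, with bounds uniform in $t$. Integrating in $t$, we see that $\frac12(\eta_{t_1}(s)-\eta_{t_0}(s))$ extends to $\re s>-1$, with value $-\pi^{-1/2}\int_{t_0}^{t_1}b(t)\,dt$ at $s=0$.
\end{proof}

\subsection{The second CCS-number of a representation}

\begin{theorem}\label{th:xi}
For any two flat connections $\nabla_0,\nabla_1$ on a complex vector bundle over $L$,
\[
\widehat c_2(\nabla_1)([L])-\widehat c_2(\nabla_0)([L])=\bigl(\xi(s;D_1)-\xi(s;D_0)\bigr)\big|_{s=0}\quad\text{in }\CC/\ZZ .
\]
In particular, $\widehat c_{\rho,2}([L])=\tilde\xi_\rho(D)$ for every topologically trivial $\rho\colon\pi_1(L)\to\GL$.
\end{theorem}

\begin{proof}
The left side is $W(\theta)$ by Lemma~\ref{lem:cs}. By Lemmas~\ref{lem:heat} and~\ref{lem:var}, the right side is
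\[
-\frac1{4\pi^2}\int_0^1t(1-t)\,dt\int_L\tr\theta^3=W(\theta).
\]
For the last assertion take $\nabla_0=d$ and $\nabla_1=\nabla_\rho$.
\end{proof}

\begin{corollary}\label{cor:all}
For every closed oriented $3$-manifold $L$ and every representation $\rho\colon\pi_1(L)\to\GL$,
\[
\widehat c_{\rho,2}([L])=\tilde\xi_\rho(D)-\tilde\xi_{\det\rho}(D).
\]
\end{corollary}

\begin{proof}
A complex bundle of rank at least two over $L$ has a nowhere vanishing section, by general position. Splitting off trivial lines, we get $V_\rho\cong V_{\det\rho}\oplus\CC^{n-1}$ as smooth bundles. Apply Theorem~\ref{th:xi} to $\nabla_1=\nabla_\rho$ and $\nabla_0=\nabla_{\det\rho}\oplus d$. The right side is $\tilde\xi_\rho(D)-\tilde\xi_{\det\rho}(D)$. The total Chern differential character $1+\widehat c_1+\widehat c_2+\cdots$ is multiplicative under direct sums \cite[Theorem~4.6]{CS}, and $V_{\det\rho}$ has rank one, so $\widehat c_2(\nabla_0)=0$.
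\end{proof}

\section{Comparison with the known values for \texorpdfstring{$L=\mathbb S^3/\Gamma$}{S3/G}}\label{sec:ex}

We finish by checking the constant and the sign. Let a finite subgroup $\Gamma\subset\mathrm{SU}(2)=\mathbb S^3$ act by left multiplication. Orient $L=\mathbb S^3/\Gamma$ by the left-invariant frame given by the quaternions $\mathbf i,\mathbf j,\mathbf k$, and let $\rho$ be the natural representation of $\Gamma$.

The equivariant maps $x\mapsto xv$, with $v\in\CC^2$, trivialize $V_\rho$, and in this trivialization $\theta=x^{-1}dx$. Hence $\tr\theta^3=6\tr(\mathbf{ijk})\,\mathrm{vol}=-12\,\mathrm{vol}$. Since $L$ has volume $2\pi^2/|\Gamma|$,
\[
\widehat c_{\rho,2}([L])=\Ind_\rho\sigma=\tilde\xi_\rho(D)=\frac1{|\Gamma|}.
\]
For the binary polyhedral groups these are the values $\frac1{4r}$, $\frac1{24}$, $\frac1{48}$, $\frac1{120}$ computed by Cisneros-Molina \cite{CM} and listed in \cite[Table~3]{ACR}. The example also shows that the convention of Remark~\ref{rem:sign} is that of \cite{APS3}: with the opposite one, the analytical and topological indices would differ for $|\Gamma|\ge3$.

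\end{document}
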